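\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{dsfont}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}[Definition]{Example}

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}

\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fR}{\mathfrak{R}}
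\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sPr}{\mathsf{Pr}}
\newcommand{\Zone}{\mathscr{Z}}
\newcommand{\Ztwo}{\mathscr{Z}_{(2)}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\LMod}{\mathbf{LMod}}
\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\Loc}{\mathbf{Mod}^{loc}}
\newcommand{\Kar}{\mathbf{2Kar}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\TVect}{\mathbf{2Vect}}
\newcommand{\Map}{\mathrm{Map}}

\title{Local Modules and Centralizers\\ in Braided Fusion 2-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

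\maketitle

\begin{abstract}
The local modules over a connected \'etale algebra in a braided fusion 2-category form a braided fusion 2-category. We compute its sylleptic center, without any non-degeneracy assumption: it is the de-equivariantization of the ambient sylleptic center along an explicit algebra of 1-endomorphisms of the unit. We deduce this from a double centralizer theorem for arbitrary braided 2-functors into Drinfeld centers, and we also obtain a factorization theorem for the Drinfeld center of the 2-category of all modules. As a first application, we show that a connected \'etale algebra is Lagrangian if and only if its M\"uger center is trivial and the ambient sylleptic center is connected. As a second, we characterize the braided fusion 2-categories that arise as local modules in a given one. In particular, every Witt equivalence is realized by a single \'etale algebra, so that, unlike for 1-categories, passing to local modules in a non-degenerate braided fusion 2-category can always be undone by passing to local modules again.
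\end{abstract}

\section*{Introduction}

A commutative algebra $B$ in a braided monoidal 1-category $\mathcal{B}$ gives rise to another braided monoidal 1-category, that of its local modules \cite{Par}. When $\mathcal{B}$ is fusion and $B$ is connected \'etale, most applications of this construction rest on knowing how degenerate the result is. If $\mathcal{B}$ is non-degenerate, then so is $\Loc_{\mathcal{B}}(B)$, and the Drinfeld center of $\Mod_{\mathcal{B}}(B)$ is the product of $\Loc_{\mathcal{B}}(B)$ and $\mathcal{B}^{rev}$ \cite{DMNO}. A version relative to the symmetric center of $\mathcal{B}$ was obtained in \cite{DNO}, and the non-semisimple case is studied in \cite{SY}. These results underlie the theory of the Witt group, and are closely tied to the double centralizer theorem of \cite{Mu, DGNO}.

Fusion 2-categories were defined in \cite{DR}. Building on \cite{D8, DY}, D\'ecoppet and Xu proved in \cite{DX} that the local modules over a connected \'etale algebra $B$ in a braided fusion 2-category $\fB$ form a braided fusion 2-category $\Loc_{\fB}(B)$. Their theorem says nothing about its sylleptic center, which is the analogue of the symmetric center. A related question is left open in remark 3.3.8 of \cite{DX}, following remark 2.27 of \cite{JFR}: if $\fB$ is non-degenerate, and $B$ is strongly connected with trivial M\"uger center, is $\Loc_{\fB}(B)$ trivial?

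Later work has concentrated on the non-degenerate case. The \'etale algebras in $\Zone(\TVect_G^{\pi})$ and their local modules were described in \cite{Xu}. In \cite{KZZZ}, local modules are identified with centralizers in every dimension, and the factorization of the Drinfeld center is formulated, as a physical theorem, for anomaly-free phases, that is, for non-degenerate $\fB$. Related statements on non-degeneracy appear in \cite{JF, KZ}. The last three references rely on the theory of higher condensations of \cite{GJF}, parts of which are not yet rigorous (see the introduction of \cite{D10}). We know of no previous computation of the sylleptic center of $\Loc_{\fB}(B)$ for general $\fB$.

\subsection*{Results}

We work over an algebraically closed field of characteristic zero. Let $\fB$ be any braided fusion 2-category, $\Ztwo(\fB)$ its sylleptic center, and $B$ a connected \'etale algebra with unit $i:I\rightarrow B$. The symmetric fusion 1-category $\Omega\fB=End_{\fB}(I)$ contains the full sub-1-category $\cT(\fB)=\Omega\Ztwo(\fB)$ of transparent objects. We write $K_B$ for the largest subobject of $i^*\circ i$ that lies in $\cT(\fB)$. It is a connected \'etale algebra, along which both $\fB$ and $\Ztwo(\fB)$ can be de-equivariantized. We indicate this operation by a subscript. Our main result sharpens theorem 2.3.4 of \cite{DX} as follows.

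\begin{namedthm*}{Theorem \ref{thm:main}}
Let $B$ be a connected \'etale algebra in a braided fusion 2-category $\fB$. There is an equivalence of sylleptic fusion 2-categories $$\Ztwo\big(\Loc_{\fB}(B)\big)\simeq \Ztwo(\fB)_{K_B}.$$ Moreover, $\Loc_{\fB}(B)$ and $(\fB_{K_B})^{rev}$ are each other's centralizers in $\Zone(\Mod_{\fB}(B))$.
\end{namedthm*}

\noindent This is not the naive categorification of the 1-categorical statement. An \'etale algebra may lie entirely in the sylleptic center and yet leave it unchanged (example \ref{ex:pointed}). The factorization theorem also holds with no hypothesis on $\fB$.

\begin{namedthm*}{Theorem \ref{thm:factorization}}
There is a fully faithful braided 2-functor $$\Loc_{\fB}(B)\boxtimes_{\Ztwo(\fB^{rev})}\fB^{rev}\rightarrow\Zone(\Mod_{\fB}(B)),$$ whose image consists of the objects that have trivial monodromy with the image of $\cT(\fB)$. It is an equivalence if and only if $i\circ e$ is a sum of copies of $i$ for every $e$ in $\cT(\fB)$.
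\end{namedthm*}

Recall that $B$ is Lagrangian if $\Loc_{\fB}(B)\simeq\TVect$, and alter-Lagrangian if it is strongly connected with trivial M\"uger center. We answer the above question positively, and show that its hypothesis is also necessary.

\begin{namedthm*}{Theorem \ref{thm:lagrangian}}
A connected \'etale algebra in $\fB$ is Lagrangian if and only if its M\"uger center is trivial and $\Ztwo(\fB)$ is connected. An alter-Lagrangian algebra is Lagrangian if and only if $\fB$ is non-degenerate.
\end{namedthm*}

Finally, we determine all the possible outputs of the construction of \cite{DX}.

\begin{namedthm*}{Theorem \ref{thm:witt}}
A braided fusion 2-category is of the form $\Loc_{\fB}(B)$ for some connected \'etale algebra $B$ if and only if it is Witt equivalent to $\fB_K$ for some connected \'etale algebra $K$ in $\cT(\fB)$. Further, $\fB$ is the 2-category of local modules over a connected \'etale algebra in $\Loc_{\fB}(B)$ if and only if $K_B$ is trivial.
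\end{namedthm*}

All of these follow from results on the centralizer of an arbitrary braided 2-functor $\fB\rightarrow\Zone(\fC)$. The idea of delooping a braided category in order to exploit the Morita invariance of centers comes from \cite{JF, KZ, KZZZ}, and the analogy with Azumaya algebras from \cite{BJSS}. We implement it in the setting of \cite{DHJ}, using only the higher algebra of \cite{Lu} and known results on fusion 2-categories. The key point is that the kernel of such a 2-functor is transparent and that, once it has been removed, the relative enveloping algebra $\fC\boxtimes_{\fB}\fC^{mop}$ is a fusion 2-category for a suitable choice of $\fC$ in its Morita class. That choice is supplied by the main theorem of \cite{D9}.

\section{Preliminaries}

\subsection{Higher Algebra}

Throughout, $\mathds{k}$ is an algebraically closed field of characteristic zero, and all categories and functors are $\mathds{k}$-linear. We say that a 1-morphism $f:X\rightarrow Y$ in a 2-category extends to a 2-condensation if $Id_Y$ is a retract of $f\circ g$ for some $g$. We then call $Y$ a \emph{condensate} of $X$. We write $f^*$ for the right adjoint of $f$.

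Let $\Kar$ be the $(3,1)$-category of Cauchy complete 2-categories. It is presentably symmetric monoidal under the 2-Deligne tensor product $\boxtimes$ (section 2 of \cite{DHJ}). Monoidal, braided, and sylleptic monoidal 2-categories are the $E_1$-, $E_2$-, and $E_3$-algebras in 2-categories \cite{St}, and we use this dictionary freely. By default, algebras are taken in $\Kar$. Reversing one of the two products of an $E_2$-algebra $\fB$ gives the reverse braided 2-category $\fB^{rev}$.

For a Cauchy complete monoidal 1-category $\mathcal{U}$, we write $\Mod(\mathcal{U})$ for the Cauchy completion of its delooping. This defines a symmetric monoidal functor from $E_{n+1}$-algebras in Cauchy complete 1-categories to $E_n$-algebras, which is left adjoint to $\Omega=End(I)$. In particular, $\Omega\fB$ is symmetric if $\fB$ is braided. If $\fC$ is a fusion 2-category, then $\Mod(\Omega\fC)$ is the connected component of its unit.

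We also need to go one level higher. Let $\sPr$ be the symmetric monoidal $\infty$-category of presentable $\infty$-categories tensored over $\Kar$. It is large, and results requiring presentability are applied to it after enlarging the universe. Given an algebra $\fC$, we write $\sM(\fC)$ for the object of $\sPr$ formed by all right $\fC$-modules in $\Kar$. An object $P$ of some $\sN$ in $\sPr$ is a \emph{progenerator} if $Hom(P,-):\sN\rightarrow\Kar$ is conservative and preserves colimits and tensors. The following is proven in sections 4.8.4 and 4.8.5 of \cite{Lu}, combined with the additivity theorem 5.1.2.2. It holds with $\Kar$ replaced by any presentably symmetric monoidal $\infty$-category.

\begin{Theorem}\label{thm:lurie}
Let $\sX$ be an algebra in $\sPr$.
\begin{enumerate}
\item For $n\geq 1$, $\sM$ is a fully faithful symmetric monoidal functor from $E_n$-algebras in $\Kar$ to $E_{n-1}$-algebras in $\sPr$. Its right adjoint $\sE$ takes the endomorphisms of the unit object.
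\item Let $N$ be an object of a left $\sX$-module $\sN$. If the right adjoint of $-\otimes N:\sX\rightarrow\sN$ is conservative, colimit preserving, and $\sX$-linear, then $\sN\simeq\mathsf{RMod}_C(\sX)$, where $C$ is the endomorphism algebra of $N$ in $\sX$. In particular, a progenerator $P$ of $\sN$ yields $\sN\simeq\sM(End(P))$, and generates $\sN$ under colimits and tensors.
\item For an algebra $C$ in $\sX$, the left $\sX$-module $\mathsf{RMod}_C(\sX)$ is dualizable with dual $\mathsf{LMod}_C(\sX)$, and its endomorphism algebra is $\mathsf{Bimod}_C(\sX)^{op}$. For every right $\sX$-module $\sV$, we have $\sV\otimes_{\sX}\mathsf{RMod}_C(\sX)\simeq\mathsf{RMod}_C(\sV)$.
\end{enumerate}
\end{Theorem}

\subsection{Centralizers}

We recall section 5.3.1 of \cite{Lu}. The centralizer of a morphism of $E_n$-algebras $F:\fB\rightarrow\fZ$ is the $E_n$-algebra representing the functor $$\fT\mapsto\Map_{\fB/}(\fT\boxtimes\fB,\fZ).$$ Its underlying object is that of morphisms of $E_n$-$\fB$-modules from $\fB$ to $\fZ$ (theorem 5.3.1.30 of \cite{Lu}). The centralizer of $Id_{\fB}$ is the center of $\fB$. It is an $E_{n+1}$-algebra, and $E_{n+1}$-morphisms from $\fT$ to it correspond to $\fT$-module structures on $\fB$ in $E_n$-algebras. For $n=1$, this is the Drinfeld center $\Zone$.

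For $n=2$, we write $\Ztwo(F)$ for the centralizer and $\Ztwo(\fB)$ for the center, and we say that $\fB$ is \emph{non-degenerate} if $\Ztwo(\fB)\simeq\TVect$. These have the following familiar description (see \cite{Cr, JFR}). An object of $\Ztwo(F)$ is an object $X$ of $\fZ$ with an invertible modification $$\sigma_Y:b_{F(Y),X}\circ b_{X,F(Y)}\cong Id,\qquad Y\in\fB,$$ compatible with the monoidal product and unit of $\fB$. The 1-morphisms are those of $\fZ$ that commute with $\sigma$, and the 2-morphisms are those of $\fZ$.

Given an object $X$ of $\fZ$ and $e$ in $\Omega\fZ$, the naturality along $e$ of the double braiding of $X$ with $I$ is an automorphism $\mu_{X,e}$ of $X\Box e$, called the \emph{monodromy}. It is natural in $e$, preserved by braided 2-functors, and trivial when $e=Id_I$. We call $e$ \emph{transparent} if $\mu_{X,e}$ is trivial for all $X$, and write $\cT(\fZ)\subseteq\Omega\fZ$ for the full sub-1-category of transparent objects.

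\begin{Lemma}\label{lem:monodromy}
Let $F:\fB\rightarrow\fZ$ and $f:\Mod(\mathcal{U})\rightarrow\fZ$ be braided 2-functors, with $\mathcal{U}$ a symmetric fusion 1-category.
\begin{enumerate}
\item $\Omega\Ztwo(F)$ is the full sub-1-category of $\Omega\fZ$ on those $e$ for which every $\mu_{F(Y),e}$ is trivial. In particular, $\Omega\Ztwo(\fB)=\cT(\fB)$.
\item $\Ztwo(f)$ is the full sub-2-category of $\fZ$ on those $X$ for which $\mu_{X,f(u)}$ is trivial for every $u$ in $\mathcal{U}$.
\item The following restriction map between spaces of braided 2-functors is an inclusion of components: $$\Map(\Mod(\mathcal{U})\boxtimes\fB,\fZ)\rightarrow\Map(\Mod(\mathcal{U}),\fZ)\times\Map(\fB,\fZ).$$
\end{enumerate}
\end{Lemma}
\begin{proof}
Part 1 spells out the condition that $e$ commute with $\sigma$. For part 2, the universal property of the Cauchy completion lets us replace $\Mod(\mathcal{U})$ by the delooping of $\mathcal{U}$, whose only object is $I$. Then $\sigma_I$ is determined by unitality, it is a modification exactly when the monodromies are trivial, and every 1-morphism commutes with it. For part 3, the map induced on the fibers over $f$ is $\Map(\fB,\Ztwo(f))\rightarrow\Map(\fB,\fZ)$, which is an inclusion of components by part 2.
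\end{proof}

\begin{Lemma}\label{lem:delooping}
Braided 2-functors $F:\fB\rightarrow\Zone(\fC)$ correspond to left $\sM(\fB)$-module structures on $\sM(\fC)$, and we have $$\Ztwo(F)\simeq\sE\big(End_{\sM(\fB)}(\sM(\fC))\big).$$ Further, $\Ztwo(\fB)\simeq\sE(\Zone(\sM(\fB)))$ as $E_3$-algebras, where $\Zone$ denotes the center of an algebra in $\sPr$.
\end{Lemma}
\begin{proof}
We use part 1 of theorem \ref{thm:lurie} throughout. The 2-functor $F$ amounts to a $\fB$-module structure on $\fC$ in algebras, hence to an $\sM(\fB)$-module structure on the pointed object $\sM(\fC)$ of $\sPr$. The pointing imposes no constraint. Consequently, braided 2-functors $\fT\rightarrow\Ztwo(F)$ correspond to extensions of this action to $\sM(\fT)\otimes\sM(\fB)$, that is, to algebra maps $\sM(\fT)\rightarrow End_{\sM(\fB)}(\sM(\fC))$. This gives the formula. Likewise, for an $E_3$-algebra $\fT$, the $\fT$-module structures on $\fB$ in $E_2$-algebras correspond to the $\sM(\fT)$-module structures on $\sM(\fB)$ in algebras. This gives the last claim.
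\end{proof}

\noindent In particular, $\Zone(\fC)$ only depends on $\sM(\fC)$. The same argument one level higher shows that the $E_2$-algebra $\Zone(\sX)$ only depends on the $\sPr$-linear category of $\sX$-modules, so that it is invariant under invertible bimodules.

\subsection{Finite Semisimple Module 2-Categories}

An object $M$ of a left $\fC$-module 2-category is a generator if every object is a condensate of some $X\Box M$. We use the following results, and their analogues for right modules.

\begin{Theorem}\label{thm:decoppet}
Let $\fC$ be a fusion 2-category.
\begin{enumerate}
\item Every finite semisimple left $\fC$-module 2-category $\fM$ has a generator $M$. For any such $M$, there is a separable algebra $A$ and an equivalence $\fM\simeq\Mod_{\fC}(A)$ sending $M$ to $A$ (\cite{D4} and corollary 5.1.2 of \cite{D9}).
\item For separable algebras $A$ and $A'$, evaluation at $A'$ identifies the $\fC$-module 2-functors $\Mod_{\fC}(A')\rightarrow\Mod_{\fC}(A)$ with the finite semisimple 2-category $\Bimod_{\fC}(A',A)$. Further, $End_{\fC}(\fM)$ is multifusion (section 5 of \cite{D8}).
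\item $\fC$ is Morita equivalent to a connected fusion 2-category, and $\Zone(\fC)$ is a braided fusion 2-category \cite{D9}.
\item If $\fC$ is connected, $\Omega\Zone(\fC)\rightarrow\Omega\fC$ is the inclusion of the symmetric center of $\Omega\fC$. In particular, it is fully faithful (section 2 of \cite{JFR}).
\end{enumerate}
\end{Theorem}

\noindent We also use that a condensate of an object with duals has duals \cite{GJF, D3}.

Relative tensor products of finite semisimple module 2-categories were constructed in \cite{D10}. We need to know that they are colimits in all of $\Kar$, so we include an argument. Let us say that an adjunction $U\dashv V$ with $U:\fM\rightarrow\fN$, in a category enriched over $\Kar$, is a \emph{split adjunction from $\fM$ to $\fN$} if its counit $UV\rightarrow Id_{\fN}$ extends to a 2-condensation. Enriched functors of either variance preserve split adjunctions.

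\begin{Lemma}\label{lem:split}
Let $U\dashv V$ and $U'\dashv V'$ be split adjunctions in $\Kar$ from $\fM$ to $\fN$ and to $\fN'$. Let $\theta:\fN\rightarrow\fN'$ be a 2-functor with an equivalence $\theta U\simeq U'$ whose mate $V\rightarrow V'\theta$ is an equivalence. Then $\theta$ is an equivalence.

In particular, given a split adjunction from $\fM$ to $\fN$ in an enriched category, an enriched transformation between functors to $\Kar$ that is an equivalence at $\fM$ is also an equivalence at $\fN$.
\end{Lemma}
\begin{proof}
By adjunction, $\theta$ induces equivalences on the 1-categories $Hom(U(M),N)$. Every object of $\fN$ is a condensate of some $U(M)$, and splittings of 2-condensation monads are absolute colimits, so $\theta$ is fully faithful. Every object of $\fN'$ is a condensate of some $\theta U(M)$, and $\fN$ is Cauchy complete, so $\theta$ is essentially surjective.
\end{proof}

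\begin{Proposition}\label{prop:progenerator}
Let $\fC$ be a fusion 2-category.
\begin{enumerate}
\item Every non-zero finite semisimple $\fC$-module 2-category $\fM$ is a progenerator of the $\infty$-category of all $\fC$-modules in $\Kar$.
\item For separable algebras $A$ and $A'$, the monoidal product induces an equivalence $\LMod_{\fC}(A')\boxtimes_{\fC}\Mod_{\fC}(A)\simeq\Bimod_{\fC}(A',A)$. Every object therein is a condensate of some $A'\boxtimes N$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Write $\fM=\Mod_{\fC}(A)$ with $A$ separable. The counit of the free-forgetful adjunction corresponds to the multiplication of $A$, so that separability makes it a split adjunction from $\fC$ to $\fM$. The maps expressing that $Fun_{\fC}(\fM,-)$ preserves a given colimit or tensor are natural in $\fM$, and are equivalences for $\fM=\fC$. By lemma \ref{lem:split}, they are equivalences for $\fM$.

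As $End_{\fC}(\fM\boxplus\fC)$ is multifusion, the forgetful 2-functor $\fM\rightarrow\fC$ has a right adjoint. The counit is a non-zero 1-morphism $p$ with simple target $Id_{\fC}$. Hence $p\circ p^*\rightarrow Id$ splits, and we have a split adjunction from $\fM$ to $\fC$. By lemma \ref{lem:split}, a morphism inverted by $Fun_{\fC}(\fM,-)$ is inverted by $Fun_{\fC}(\fC,-)$. This proves part 1.

For part 2, tensor the split adjunction from $\fC$ to $\LMod_{\fC}(A')$ with $\Mod_{\fC}(A)$. Lemma \ref{lem:split} compares the result with the free-forgetful split adjunction from $\Mod_{\fC}(A)$ to $\Bimod_{\fC}(A',A)$.
\end{proof}

\section{Centralizers in Drinfeld Centers}

\subsection{Kernels and De-Equivariantization}

Let $G:\mathcal{E}\rightarrow\mathcal{F}$ be a braided functor from a symmetric fusion 1-category to a braided fusion 1-category. Its \emph{kernel algebra} is the object $K$ of $\mathcal{E}$ representing $e\mapsto Hom(G(e),\mathds{1})$. It is a connected \'etale algebra by lemma 3.5 of \cite{DMNO}, and $G$ factors as the free module functor to $\mathcal{E}_K:=\Mod_{\mathcal{E}}(K)$ followed by a fully faithful braided functor. In particular, $G$ is fully faithful if and only if $K$ is trivial. For a braided 2-functor $F$ between braided fusion 2-categories, we write $K_F$ for the kernel algebra of $\Omega F$.

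\begin{Lemma}\label{lem:kernel}
For every braided 2-functor $F:\fB\rightarrow\fZ$ between braided fusion 2-categories, $K_F$ is transparent.
\end{Lemma}
\begin{proof}
Write $K=K_F$, let $\epsilon:F(K)\rightarrow Id_I$ be the counit, and fix $X$ in $\fB$ with coevaluation $c:I\rightarrow X^{\sharp}\Box X$. The equivalence $End(X)\simeq Hom(I,X^{\sharp}\Box X)$, $u\mapsto\hat u$, sends $X\Box e$ to $c\circ e$. Thus $e\mapsto X\Box e$ has the left adjoint $tr(u)={}^*c\circ\hat u$, where ${}^*c$ is the left adjoint of $c$. As $F$ preserves duals and adjoints, it commutes with $tr$. We get bijections $$Hom(u,X\Box K)\cong Hom(tr(u),K)\cong Hom(tr(F(u)),Id_I)\cong Hom(F(u),Id_{F(X)}),$$ whose composite is $\phi\mapsto(F(X)\Box\epsilon)\cdot F(\phi)$. Take $u=X\Box K$. By the naturality of the monodromy, $$(F(X)\Box\epsilon)\cdot F(\mu_{X,K})=\mu_{F(X),Id_I}\cdot(F(X)\Box\epsilon)=F(X)\Box\epsilon.$$ So $\mu_{X,K}$ and the identity have the same image, and are equal.
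\end{proof}

Let $\cT$ be a symmetric fusion 1-category, and $\fR=\Mod(\cT)$, which is an $E_{\infty}$-algebra. By a braided $\fR$-algebra, we mean an $E_2$-algebra in $\fR$-modules, or equivalently an $\fR$-module in $E_2$-algebras.

\begin{Lemma}\label{lem:Ralgebras}
The forgetful functor from braided $\fR$-algebras to $E_2$-algebras under $\fR$ is fully faithful. Its image consists of the $u:\fR\rightarrow\fB$ with $u(\cT)\subseteq\cT(\fB)$.
\end{Lemma}
\begin{proof}
An $\fR$-module structure on $\fB$ is an $E_3$-morphism $\fR\rightarrow\Ztwo(\fB)$, that is, a symmetric functor $\cT\rightarrow\cT(\fB)$. This identifies the image.

Let $\fB_1$ and $\fB_2$ be braided $\fR$-algebras with units $u_1$ and $u_2$. Use the bar resolutions for the monads $\fR\boxtimes-$ and $\fR\sqcup-$ on $E_2$-algebras. The map from $\fR$-linear morphisms to morphisms under $\fR$ is then the totalization of $$\Map(\fR^{\boxtimes n}\boxtimes\fB_1,\fB_2)\rightarrow\Map(\fR,\fB_2)^{n}\times\Map(\fB_1,\fB_2).$$ By lemma \ref{lem:monodromy}, each of these maps is an inclusion of components. A morphism $g$ under $\fR$ has $n$-th component $(u_2,\dots,u_2,g)$. This is the restriction of the composite $\fR^{\boxtimes n}\boxtimes\fB_1\rightarrow\fR^{\boxtimes n}\boxtimes\fB_2\rightarrow\fB_2$, so it lies in the image. The totalization is therefore an equivalence.
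\end{proof}

\begin{Definition}
Let $K$ be a connected \'etale algebra in $\cT$, and set $\fR_K=\Mod(\cT_K)$. The de-equivariantization of an $\fR$-module $\fM$ along $K$ is $\fM_K:=\fR_K\boxtimes_{\fR}\fM$.
\end{Definition}

\noindent This operation is symmetric monoidal, so it preserves $E_n$-algebras. By lemma \ref{lem:Ralgebras}, it applies to any braided fusion 2-category $\fB$ with $\cT=\cT(\fB)$.

\begin{Proposition}\label{prop:deequivariantization}
Let $\fB$ be a braided fusion 2-category, $K$ a connected \'etale algebra in $\cT=\cT(\fB)$, and $q:\fB\rightarrow\fB_K$ the canonical braided 2-functor.
\begin{enumerate}
\item $\fB_K$ is a braided fusion 2-category, and $\Omega(\fB_K)\simeq(\Omega\fB)_K$.
\item For every braided 2-functor $G:\fB_K\rightarrow\fZ$, we have $\Ztwo(G)\simeq\Ztwo(G\circ q)$.
\item $\Ztwo(\fB)$ is an $E_3$-algebra in $\fR$-modules, namely the center of $\fB$ computed there, and $\Ztwo(\fB_K)\simeq\Ztwo(\fB)_K$ as $E_3$-algebras.
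\item Let $F:\fB\rightarrow\fZ$ be a braided 2-functor to a braided fusion 2-category with $K_F=K$. Then $F\simeq\overline F\circ q$ for a braided 2-functor $\overline F$ with $K_{\overline F}$ trivial.
\end{enumerate}
\end{Proposition}
\begin{proof}
1. By proposition \ref{prop:progenerator}, $\fB_K$ is finite semisimple and each of its objects is a condensate of some $q(X)$, so that it has duals. Every object of $\fR$ is a condensate of a sum of copies of $I$. Hence the connected components of $\fB$ are $\fR$-module direct summands. The component of the unit contributes $$\fR_K\boxtimes_{\fR}\Mod(\Omega\fB)\simeq\Mod(\cT_K\boxtimes_{\cT}\Omega\fB)\simeq\Mod((\Omega\fB)_K),$$ and $(\Omega\fB)_K$ is fusion because $K$ is connected \'etale.

2. We claim that, for every braided $\fR$-algebra $\mathfrak{A}$, the $E_2$-algebra $\mathfrak{A}_K$ is the pushout of $\fR_K\leftarrow\fR\rightarrow\mathfrak{A}$. That is, for every $f:\fR_K\rightarrow\fZ$, restriction is an equivalence $$\Map_{\fR_K/}(\mathfrak{A}_K,\fZ)\rightarrow\Map_{\fR/}(\mathfrak{A},\fZ).$$ Morphisms in the source land in the full sub-2-category $\Ztwo(f)$ of $\fZ$, since $\cT_K$ is transparent in $\mathfrak{A}_K$. So do morphisms in the target, since $\cT$ is transparent in $\mathfrak{A}$ and every object of $\cT_K$ is a summand of a free module. We may thus replace $\fZ$ by $\Ztwo(f)$, which is a braided $\fR_K$-algebra by lemma \ref{lem:Ralgebras}. By the same lemma, the displayed map is now the adjunction between extension and restriction of scalars. This proves the claim.

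Applying it to $\fB$ and to $\fT\boxtimes\fB$ shows that $\fT\boxtimes\fB_K$ is the pushout of $\fB_K\leftarrow\fB\rightarrow\fT\boxtimes\fB$. Hence $\Map_{\fB_K/}(\fT\boxtimes\fB_K,\fZ)\simeq\Map_{\fB/}(\fT\boxtimes\fB,\fZ)$, as desired.

3. Let $H:\fB\rightarrow\fB'$ be a morphism of braided $\fR$-algebras, and $\Ztwo^{\fR}(H)$ its centralizer computed in $\fR$-modules. Braided 2-functors $\fT\rightarrow\Ztwo^{\fR}(H)$ correspond to $\fR$-linear morphisms $\fT\boxtimes\fB\rightarrow\fB'$ under $\fB$. By lemma \ref{lem:Ralgebras}, these are all the morphisms under $\fB$, so that $\Ztwo^{\fR}(H)\simeq\Ztwo(H)$. Taking $H=Id$ gives the first claim.

By base change, $\Ztwo(\fB)_K$ acts on $\fB_K$, which gives an $E_3$-morphism $\Ztwo(\fB)_K\rightarrow\Ztwo(\fB_K)$. By part 2, its target is $\Ztwo(q)\simeq\Ztwo^{\fR}(q)$, and its underlying 2-functor is the canonical map $$\fR_K\boxtimes_{\fR}Hom(\fB,\fB)\rightarrow Hom(\fB,\fR_K\boxtimes_{\fR}\fB),$$ where $Hom$ is taken in $\fR$-linear $E_2$-$\fB$-modules. This is an equivalence because $\fR_K$ is a dualizable $\fR$-module, by proposition \ref{prop:progenerator}.

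4. As $K$ lies in $\cT$, it is also the kernel algebra of $\cT\rightarrow\Omega\fZ$. This functor therefore factors through $\cT_K$, and the pushout property gives $\overline F$. For $e$ and $e'$ in $\Omega\fB$, both $Hom(q(e),q(e'))$ and $Hom(F(e),F(e'))$ are isomorphic to $Hom(e,e'\otimes K)$. As $\Omega\overline F$ is faithful, it is bijective on these spaces. Every object of $(\Omega\fB)_K$ is a summand of some $q(e)$, so $\Omega\overline F$ is fully faithful.
\end{proof}

\subsection{The Double Centralizer Theorem}

We begin with the case of a trivial kernel.

\begin{Proposition}\label{prop:invertible}
Let $\fB$ be a braided fusion 2-category, $\fC$ a fusion 2-category, and $F:\fB\rightarrow\Zone(\fC)$ a braided 2-functor with $K_F$ trivial. Set $\sX=\sM(\fB)$, $\sN=\sM(\fC)$, and $\sY=End_{\sX}(\sN)$. Then $\fL=\Ztwo(F)$ is a braided fusion 2-category, $\sY\simeq\sM(\fL)$, and $\sN$ is an invertible $\sX$-$\sY^{op}$-bimodule.
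\end{Proposition}
\begin{proof}
The statement only depends on the $\sX$-module $\sN$, which, by proposition \ref{prop:progenerator}, is unchanged if we replace $\fC$ by a Morita equivalent fusion 2-category. By theorem \ref{thm:decoppet}, we may therefore assume that $\fC$ is connected. Then the composite $\Omega\fB\rightarrow\Omega\Zone(\fC)\rightarrow\Omega\fC$ is fully faithful.

Acting on the regular module gives the functor $\sX\rightarrow\sN$ of induction along the monoidal 2-functor $\fB\rightarrow\fC$. Its right adjoint is restriction, which is conservative and preserves colimits and tensors. It is $\sX$-linear because $\sX$ is generated by its unit. By theorem \ref{thm:lurie}, we get $\sN\simeq\mathsf{RMod}_C(\sX)$ for an algebra $C$ in $\sX$ whose underlying algebra is $\fC$. Moreover, $\sY^{op}\simeq\sD:=\mathsf{Bimod}_C(\sX)$.

\medskip\noindent\emph{Step 1: The enveloping algebra is a fusion 2-category.} The free bimodule $C\otimes C$ is a progenerator of $\sD$, as it corepresents the forgetful functor to $\Kar$. So $\sD\simeq\sM(\fE)$ for an algebra $\fE$ with underlying 2-category $\fC\boxtimes_{\fB}\fC$ and unit $I\boxtimes I$. The forgetful functor factors through $\fC$-$\fC$-bimodules in $\Kar$. Hence the projection $\fC\boxtimes\fC\rightarrow\fE$ is monoidal, once the product on one factor is reversed. By proposition \ref{prop:progenerator}, $\fE$ is finite semisimple, and each of its objects is a condensate of one in the image of this projection. Thus $\fE$ has duals.

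It remains to see that the unit is simple. As $\fC$ is connected, $I$ generates it both as a left and as a right $\fB$-module. Write $\fC\simeq\Mod_{\fB}(A)$ and $\fC\simeq\LMod_{\fB}(A')$ accordingly, and let $j$ and $j'$ be the units of $A$ and $A'$. The equivalence $Hom_{\fB}(I,A)\simeq End_A(A)\simeq\Omega\fC$ sends $j\circ e$ to the image of $e$. Therefore, for every $e$ in $\Omega\fB$, $$Hom(e,j^*\circ j)\cong Hom(j\circ e,j)\cong Hom_{\Omega\fC}(F(e),Id_I)\cong Hom(e,Id_I).$$ So $j^*\circ j\cong Id_I$, and likewise for $j'$. Under $\fE\simeq\Bimod_{\fB}(A',A)$, the unit is the free bimodule $A'\Box A$. Its endomorphism 1-category is $Hom_{\fB}(I,A'\Box A)$, with identity $j'\Box j$. Finally, $$End(j'\Box j)\cong Hom\big(Id_I,(j'^*\circ j')\otimes(j^*\circ j)\big)\cong\mathds{k}.$$

\medskip\noindent\emph{Step 2: We have $\sY\simeq\sM(\fL)$.} The unit $C$ of $\sD$ corresponds to a non-zero finite semisimple $\fE$-module, namely $\fC$. By step 1 and proposition \ref{prop:progenerator}, it is a progenerator. Hence the counit $\sM(\sE(\sY))\rightarrow\sY$ is an equivalence, and $\sE(\sY)\simeq\fL$ by lemma \ref{lem:delooping}. In addition, $\fL\simeq End_{\fE}(\fC)$ is multifusion. Its unit is simple because $\fL\rightarrow\fC$ is faithful on 2-morphisms.

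\medskip\noindent\emph{Step 3: The functor $-\otimes_{\sX}\sN$ is conservative on right $\sX$-modules.} By proposition \ref{prop:progenerator}, $C$ is a progenerator of $\sX$. The right adjoint $[C,-]$ of $-\otimes C:\sX\rightarrow\sX$ has underlying 2-category $Hom(C,-)$, so it preserves colimits and tensors. As $\sX$ is generated by its unit, the canonical map $x\otimes[C,\mathds{1}]\rightarrow[C,x]$ is an equivalence for all $x$. That is, $C$ has a dual $C^{\vee}$, and $-\otimes C\dashv-\otimes C^{\vee}$ on every right $\sX$-module $\sV$.

The forgetful functor $\mathsf{RMod}_C(\sV)\rightarrow\sV$ thus has the colimit preserving right adjoint $-\otimes C^{\vee}$. This adjoint is conservative. Indeed, suppose that it inverts a morphism $\phi$ of $\sV$. The objects $x$ of $\sX$ such that $\Map(v\otimes x,\phi)$ is an equivalence for all $v$ include $C$, and are closed under colimits and tensors. So they include the unit, and $\phi$ is an equivalence.

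By the Barr--Beck theorem, $\sV$ is therefore monadic over $\mathsf{RMod}_C(\sV)\simeq\sV\otimes_{\sX}\sN$. Every $\sX$-linear functor $\Theta:\sV\rightarrow\sV'$ commutes with both adjoints. If $\Theta\otimes_{\sX}\sN$ is an equivalence, then so is $\Theta$, by corollary 4.7.3.16 of \cite{Lu}.

\medskip\noindent\emph{Step 4: Invertibility.} The $\sX$-$\sD$-bimodule $\sN$ has the dual $\sN^{\vee}=\mathsf{LMod}_C(\sX)$, and the coevaluation $\sD\rightarrow\sN^{\vee}\otimes_{\sX}\sN$ is an equivalence by theorem \ref{thm:lurie}. Let $ev:\sN\otimes_{\sD}\sN^{\vee}\rightarrow\sX$ be the evaluation. By the snake equation, $ev\otimes_{\sX}\sN$ is an equivalence. By step 3, so is $ev$.
\end{proof}

\begin{Theorem}\label{thm:doublecentralizer}
Let $\fB$ be a braided fusion 2-category, $\fC$ a fusion 2-category, and $F:\fB\rightarrow\Zone(\fC)$ any braided 2-functor. Then $\fL=\Ztwo(F)$ is a braided fusion 2-category, the centralizer of $\fL\rightarrow\Zone(\fC)$ is $\fB_{K_F}$, and $$\Ztwo(\fL^{rev})\simeq\Ztwo(\fB)_{K_F}$$ as sylleptic monoidal 2-categories.
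\end{Theorem}
\begin{proof}
By lemma \ref{lem:kernel} and proposition \ref{prop:deequivariantization}, we may replace $F$ by $\overline F$, and so assume that $K_F$ is trivial. Proposition \ref{prop:invertible} then applies. The invertibility of $\sN$ implies that $\sX\rightarrow End_{\sM(\fL)}(\sN)$ is an equivalence. Applying $\sE$ and lemma \ref{lem:delooping}, we find that $\fB$ is the centralizer of $\fL$. It also implies that $\Zone(\sX)\simeq\Zone(\sY^{op})$ as $E_2$-algebras, where $\sY^{op}\simeq\sM(\fL^{rev})$. Applying $\sE$ gives $\Ztwo(\fB)\simeq\Ztwo(\fL^{rev})$ as $E_3$-algebras.
\end{proof}

\begin{Corollary}\label{cor:centers}
The Drinfeld center of a fusion 2-category is non-degenerate. For a braided fusion 2-category $\fB$ and a connected \'etale algebra $K$ in $\cT=\cT(\fB)$, the following hold.
\begin{enumerate}
\item $\Ztwo(\fB)$ is a sylleptic fusion 2-category.
\item $\cT(\fB_K)\simeq\cT_K$, and $\Ztwo(\fB)_K$ is connected if and only if $\Ztwo(\fB)$ is.
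\end{enumerate}
\end{Corollary}
\begin{proof}
For the first claim, apply the theorem to $\TVect\rightarrow\Zone(\fC)$. By lemma \ref{lem:delooping}, $\Ztwo(\fB)$ is the centralizer of the 2-functor $\fB\boxtimes\fB^{rev}\rightarrow\Zone(\fB)$ given by the regular bimodule $\sM(\fB)$, so it is fusion. Split off the component of the unit, $\Ztwo(\fB)\simeq\fR\boxplus\fM$, as an $\fR$-module. Then $\Ztwo(\fB_K)\simeq\fR_K\boxplus\fM_K$. If $\fM_K=0$, then $\fM=0$, because $\fR_K$ generates $\fR$ under colimits and tensors. This gives part 2.
\end{proof}

\subsection{Factorization}

\begin{Theorem}\label{thm:generalfactorization}
In the situation of theorem \ref{thm:doublecentralizer}, $\fP=\Ztwo(\fB)$ acts on $\fL$, and the braided 2-functor $\fL\boxtimes\fB\rightarrow\Zone(\fC)$ descends to a fully faithful braided 2-functor $$\fL\boxtimes_{\fP}\fB\rightarrow\Zone(\fC).$$ Its image consists of the objects having trivial monodromy with $F(\cT(\fB))$. It is an equivalence if and only if $\cT(\fB)_{K_F}\simeq\Vect$.
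\end{Theorem}
\begin{proof}
The last claim follows from the others, because $\cT(\Zone(\fC))\simeq\Vect$. Write $K=K_F$. We have $\fP_K\boxtimes_{\fP}\fB\simeq\fB_K$, so that $\fL\boxtimes_{\fP}\fB\simeq\fL\boxtimes_{\fP_K}\fB_K$ when $\fP$ acts on $\fL$ through $\fP_K$. We may therefore assume that $K$ is trivial. We keep the notations of proposition \ref{prop:invertible}, set $\cT=\cT(\fB)$ and $\fR=\Mod(\cT)$, and work in the symmetric monoidal $\infty$-category of $\sM(\fR)$-modules in $\sPr$.

The enveloping algebra of $\sX$ is $\sW=\sM(\fB\boxtimes_{\fR}\fB^{rev})$, and the regular bimodule $\sX$ corresponds to a braided 2-functor $G:\fB\boxtimes_{\fR}\fB^{rev}\rightarrow\Zone(\fB)$. We have $\cT(\fB\boxtimes\fB^{rev})=\cT\boxtimes\cT$, and the source of $G$ is the de-equivariantization of $\fB\boxtimes\fB^{rev}$ along the kernel algebra of $\otimes:\cT\boxtimes\cT\rightarrow\cT$. It is thus a braided fusion 2-category, whose transparent sub-1-category is $\cT$ by corollary \ref{cor:centers}. The restriction of $G$ to $\cT$ is fully faithful, since its composite with $\Omega\Zone(\fB)\rightarrow\Omega\fB$ is the inclusion. As $K_G$ lies in $\cT$ by lemma \ref{lem:kernel}, it is trivial.

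Proposition \ref{prop:invertible} therefore applies to $G$. The $E_2$-algebra $\sZ=End_{\sW}(\sX)$ is the center of $\sX$ relative to $\sM(\fR)$, and we find that $\sZ\simeq\sM(\sE(\sZ))$. By lemma \ref{lem:delooping} over $\fR$ and part 3 of proposition \ref{prop:deequivariantization}, $\sE(\sZ)\simeq\fP$. We also find that $\sX$ is an invertible bimodule between $\sW$ and $\sZ$. Thus, for every $\sW$-module $\sQ$, evaluation is an equivalence
\begin{equation}\label{eqn:azumaya}
Fun_{\sW}(\sX,\sQ)\otimes_{\sZ}\sX\simeq\sQ.
\end{equation}

Take $\sQ=End_{\sM(\fR)}(\sN)$. It receives an algebra map from $\sX$, whose centralizer is $Fun_{\sW}(\sX,\sQ)\simeq\sY\simeq\sM(\fL)$. In this case, (\ref{eqn:azumaya}) is a map of algebras. Indeed, consider the functor $\mathsf{T}\mapsto\mathsf{T}\otimes_{\sZ}\sX$ from right $\sZ$-modules in algebras to algebras under $\sX$. It preserves sifted colimits. Its composite with the free module functor preserves all colimits, being left adjoint to the centralizer. It therefore preserves all colimits, its right adjoint lifts the centralizer, and (\ref{eqn:azumaya}) is the counit.

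As $\sM$ is fully faithful, symmetric monoidal, and a left adjoint, $\fL$ is a $\fP$-module in $E_2$-algebras, and (\ref{eqn:azumaya}) reads $\sM(\fL\boxtimes_{\fP}\fB)\simeq\sQ$. Applying $\sE$ and lemma \ref{lem:delooping} identifies $\fL\boxtimes_{\fP}\fB$ with the centralizer of $\fR\rightarrow\Zone(\fC)$. We conclude by part 2 of lemma \ref{lem:monodromy}.
\end{proof}

\section{Local Modules and Their Centers}

\subsection{Local Modules as a Centralizer}

Let $B$ be a connected \'etale algebra in a braided fusion 2-category $\fB$, that is, a separable braided algebra whose unit $i:I\rightarrow B$ is simple. We recall some facts from \cite{DX}. A right $B$-module $M$ gives two bimodules $Ind^+(M)$ and $Ind^-(M)$, whose left actions use the braiding $b$ and its pseudo-inverse respectively. The product $N\Box_BM:=N\Box_BInd^+(M)$ makes $\Mod_{\fB}(B)$ a fusion 2-category \cite{DY}. The free module 2-functor $X\mapsto X\Box B$ lifts to a braided 2-functor $$\Phi:\fB^{rev}\rightarrow\Zone(\Mod_{\fB}(B)),$$ the half-braiding of $\Phi(X)$ with $N$ being the pseudo-inverse of $b_{N,X}$.

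By lemmas 2.1.5 and 2.1.6 of \cite{DX}, a local module is a right module $M$ with a refinement of $Id_M$ to a bimodule 1-morphism $\hbar^M:Ind^+(M)\rightarrow Ind^-(M)$, and a module 1-morphism is local if and only if it intertwines these. All module 2-morphisms are local. By theorem 2.2.3 and remark 2.2.5 of \cite{DX}, there is a braided 2-functor $$\Psi:\Loc_{\fB}(B)\rightarrow\Zone(\Mod_{\fB}(B)).$$ The half-braiding $\widetilde b_{M,N}$ of $\Psi(M)$ is obtained by descending $b_{M,N}$ to the relative tensor products. It is the composite of the equivalence $M\Box_BInd^+(N)\simeq N\Box_BInd^-(M)$ induced by $b_{M,N}$ with $N\Box_B(\hbar^M)^{-1}$.

The next statement appears for $E_2$-modules in \cite{KZZZ}. We verify it for the model of \cite{DX}.

\begin{Proposition}\label{prop:localcentralizer}
The 2-functor $\Psi$ lifts to a braided equivalence $\Loc_{\fB}(B)\simeq\Ztwo(\Phi)$.
\end{Proposition}
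\begin{proof}
Write $\fC=\Mod_{\fB}(B)$. Under $M\Box_B\Phi(X)\simeq M\Box X$, the 1-morphism $\widetilde b_{M,\Phi(X)}$ is $b_{M,X}$, and the half-braiding of $\Phi(X)$ with $M$ is its pseudo-inverse. This gives a trivialization $\sigma_X$ of the double braiding. The coherence data of both $\Phi$ and $\Psi$ are descended from those of $b$. So $\sigma$ is compatible with the monoidal product in $X$ and in $M$, and with 1-morphisms. We get a braided lift $\Psi'$ of $\Psi$ to $\Ztwo(\Phi)$.

We use two observations to show that $\Psi'$ is an equivalence. Firstly, every object of $\fC$ is a condensate of a free module, so that modifications defined on $\fC$ are determined by their values on free modules. Secondly, under the equivalence $End_{\fB}(\fC)\simeq\Bimod_{\fB}(B)$, the module 2-functor $-\Box_BM$ corresponds to $Ind^+(M)$. The 2-functor $M\Box_B-$, with the module structure given by the half-braidings of $\Phi$, corresponds to $Ind^-(M)$. For local $M$, the transformation $\widetilde b_{M,-}$ corresponds to $(\hbar^M)^{-1}$.

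Consider an object of $\Ztwo(\Phi)$. It consists of a module $M$, a half-braiding $c$ with its modification $R_{N,N'}$, and a trivialization $\sigma$. The latter identifies $c_{\Phi(X)}$ with the pseudo-inverse of the half-braiding of $\Phi(X)$. Hence the $R_{\Phi(X),N'}$ make $c$ a $\fB$-module equivalence $M\Box_B-\Rightarrow-\Box_BM$, whose component at $B$ is the identity. By the second observation, $c$ corresponds to a refinement of $Id_M$ to a bimodule 1-morphism $Ind^-(M)\rightarrow Ind^+(M)$. Its inverse makes $M$ a local module, and there is an invertible $\fB$-module modification $\theta:c\cong\widetilde b_{M,-}$ that is the identity at $B$. The $\fB$-linearity of $\theta$ says precisely that it is compatible with $\sigma$, and with $R_{N,N'}$ for $N$ free. By the first observation, it is compatible with every $R_{N,N'}$. So $\Psi'$ is essentially surjective.

A 1-morphism $\Psi'(M)\rightarrow\Psi'(M')$ is a module 1-morphism $f$ together with an invertible modification $\gamma$ intertwining the half-braidings. Compatibility with $\sigma$ prescribes $\gamma$ on free modules, naturally in $f$. By the first observation, $\gamma$ is unique if it exists, and every module 2-morphism is compatible with it. If $\gamma$ exists, it is a $\fB$-module modification, so that $f$ intertwines $\hbar^M$ and $\hbar^{M'}$ and is local. Thus $\Psi'$ is fully faithful.
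\end{proof}

Conversely, we have the following analogue of lemma 3.5 of \cite{DMNO}.

\begin{Proposition}\label{prop:converse}
Let $\fC$ be a connected fusion 2-category, and $F:\fB^{rev}\rightarrow\Zone(\fC)$ a braided 2-functor. There is a connected \'etale algebra $B$ in $\fB$ and a monoidal equivalence $\fC\simeq\Mod_{\fB}(B)$ identifying $F$ with $\Phi$.
\end{Proposition}
\begin{proof}
The 2-functor $F$ makes $\fC$ an algebra in left $\fB$-module 2-categories. As $I$ is a generator, theorem \ref{thm:decoppet} gives a separable algebra $B$ and an equivalence of pointed modules $(\fC,I)\simeq(\Mod_{\fB}(B),B)$. The unit of $B$ corresponds to $Id_I$ under $Hom_{\fB}(I,B)\simeq\Omega\fC$, so it is simple.

The functor $A\mapsto(\Mod_{\fB}(A),A)$ from separable algebras to pointed modules is fully faithful and monoidal. This follows from theorems 4.8.5.5 and 4.8.5.16 of \cite{Lu}, applied to presheaves on $\fB$ with values in Cauchy complete 1-categories. Hence the algebra structure of $\fC$ comes from a structure on $B$ of algebra in algebras, that is, of braided algebra. The structure that the latter induces on $\Mod_{\fB}(B)$ is the relative tensor product together with $\Phi$.
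\end{proof}

\subsection{The Main Theorems}

\begin{Definition}
The \emph{transparent part} $K_B$ of a connected \'etale algebra $B$ is the kernel algebra of the braided functor $$\cT(\fB)\rightarrow End_B(B)\simeq Hom_{\fB}(I,B),\qquad e\mapsto i\circ e.$$ Equivalently, it is the largest subobject of $i^*\circ i$ that lies in $\cT(\fB)$.
\end{Definition}

\noindent We have $\cT(\fB)_{K_B}\simeq\Vect$ if and only if $i\circ e$ is a sum of copies of $i$ for every $e$ in $\cT(\fB)$.

\begin{Lemma}\label{lem:KB}
We have $K_{\Phi}\cong K_B$.
\end{Lemma}
\begin{proof}
Write $\fC=\Mod_{\fB}(B)$. By lemma \ref{lem:kernel}, $K_{\Phi}$ is the kernel algebra of the restriction $\cT(\fB)\rightarrow\Omega\Zone(\fC)$. By lemma \ref{lem:monodromy}, this functor lands in the full sub-1-category $\Omega\Ztwo(\Phi)$. By proposition \ref{prop:localcentralizer}, the latter is $\Omega\Loc_{\fB}(B)$, which is also a full sub-1-category of $\Omega\fC=End_B(B)$. The two kernel algebras therefore agree.
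\end{proof}

\begin{Theorem}\label{thm:main}
Let $B$ be a connected \'etale algebra in a braided fusion 2-category $\fB$. There is an equivalence of sylleptic fusion 2-categories $$\Ztwo\big(\Loc_{\fB}(B)\big)\simeq \Ztwo(\fB)_{K_B}.$$ Moreover, $\Loc_{\fB}(B)$ and $(\fB_{K_B})^{rev}$ are each other's centralizers in $\Zone(\Mod_{\fB}(B))$.
\end{Theorem}
\begin{proof}
Apply theorem \ref{thm:doublecentralizer} to $\Phi$, using proposition \ref{prop:localcentralizer}, lemma \ref{lem:KB}, and part 2 of proposition \ref{prop:deequivariantization}. This gives the second claim, as well as the first one with both braidings reversed. But reversal is a symmetric monoidal involution on $E_2$-algebras, so it commutes with centers and with de-equivariantization.
\end{proof}

Likewise, theorem \ref{thm:generalfactorization} applied to $\Phi$ gives the following.

\begin{Theorem}\label{thm:factorization}
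Let $B$ be a connected \'etale algebra in a braided fusion 2-category $\fB$. There is a fully faithful braided 2-functor $$\Loc_{\fB}(B)\boxtimes_{\Ztwo(\fB^{rev})}\fB^{rev}\rightarrow\Zone(\Mod_{\fB}(B)),$$ whose image consists of the objects that have trivial monodromy with the image of $\cT(\fB)$. It is an equivalence if and only if $i\circ e$ is a sum of copies of $i$ for every $e$ in $\cT(\fB)$.
\end{Theorem}

\begin{Corollary}\label{cor:nondegenerate}
The braided fusion 2-category $\Loc_{\fB}(B)$ is non-degenerate if and only if $\Ztwo(\fB)$ is connected and $\cT(\fB)_{K_B}\simeq\Vect$. In this case, $$\Zone(\Mod_{\fB}(B))\simeq\Loc_{\fB}(B)\boxtimes(\fB_{K_B})^{rev}.$$ In particular, if $\fB$ is non-degenerate, then so is $\Loc_{\fB}(B)$, and the above equivalence holds with $\fB_{K_B}=\fB$.
\end{Corollary}
\begin{proof}
The criterion follows from theorem \ref{thm:main} and corollary \ref{cor:centers}. When it holds, we have $\Ztwo(\fB_{K_B})\simeq\TVect$, and we apply theorem \ref{thm:generalfactorization} to $\overline{\Phi}$.
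\end{proof}

\section{Applications and Examples}

\subsection{Lagrangian Algebras}

We use the terminology of section 3.3 of \cite{DX}. A connected \'etale algebra $B$ is Lagrangian if $\Loc_{\fB}(B)\simeq\TVect$, and its M\"uger center is $\Omega\Loc_{\fB}(B)$. It is alter-Lagrangian if its M\"uger center is trivial and $i$ is the inclusion of a simple summand. The last condition gives $i^*\circ i\cong Id_I$, so that $K_B$ is trivial.

\begin{Lemma}\label{lem:stronglyfusion}
A non-degenerate braided fusion 2-category $\fL$ with $\Omega\fL\simeq\Vect$ is equivalent to $\TVect$.
\end{Lemma}
\begin{proof}
By theorem A of \cite{JFY}, every simple object of $\fL$ is invertible. So each connected component is a copy of $\TVect$, and the components form a finite abelian group $A$. Let $\chi$ be a character of $A$. Multiplying the canonical trivialization $\sigma_Y$ for the object $I$ by $\chi(a)$ on the component $a$ gives a non-zero object $I_{\chi}$ of $\Ztwo(\fL)$. If $\chi\neq 1$, no non-zero object of $\Omega\fL\simeq\Vect$ defines a 1-morphism $I\rightarrow I_{\chi}$. This is impossible in $\TVect$, so $A$ is trivial.
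\end{proof}

\begin{Theorem}\label{thm:lagrangian}
A connected \'etale algebra in a braided fusion 2-category $\fB$ is Lagrangian if and only if its M\"uger center is trivial and $\Ztwo(\fB)$ is connected. An alter-Lagrangian algebra is Lagrangian if and only if $\fB$ is non-degenerate.
\end{Theorem}
\begin{proof}
Set $\fL=\Loc_{\fB}(B)$. A Lagrangian algebra has trivial M\"uger center, so we may assume that $\Omega\fL\simeq\Vect$. By lemma \ref{lem:stronglyfusion}, $B$ is then Lagrangian if and only if $\Ztwo(\fL)\simeq\TVect$. As $\Omega\Ztwo(\fL)\subseteq\Omega\fL$ is trivial, this holds if and only if $\Ztwo(\fL)$ is connected. By theorem \ref{thm:main} and corollary \ref{cor:centers}, this is equivalent to $\Ztwo(\fB)$ being connected. If $B$ is alter-Lagrangian, then $K_B$ is trivial, so that $\Ztwo(\fL)\simeq\Ztwo(\fB)$. The second claim follows.
\end{proof}

\subsection{Witt Equivalence}

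\begin{Definition}
Two braided fusion 2-categories $\fB$ and $\fL$ are \emph{Witt equivalent} if there is a fusion 2-category $\fC$ and a braided 2-functor $\fL\boxtimes\fB^{rev}\rightarrow\Zone(\fC)$ exhibiting each factor as the centralizer of the other.
\end{Definition}

\noindent This relation is symmetric, because $\Zone(\fC)^{rev}\simeq\Zone(\fC^{mop})$. For non-degenerate $\fB$, it reduces to the condition used for 1-categories in \cite{DMNO}, as we see in corollary \ref{cor:wittnondegenerate}.

\begin{Theorem}\label{thm:witt}
Let $\fB$ be a braided fusion 2-category. A braided fusion 2-category $\fL$ is of the form $\Loc_{\fB}(B)$ for some connected \'etale algebra $B$ if and only if it is Witt equivalent to $\fB_K$ for some connected \'etale algebra $K$ in $\cT(\fB)$. Further, $\fB$ is the 2-category of local modules over a connected \'etale algebra in $\Loc_{\fB}(B)$ if and only if $K_B$ is trivial.
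\end{Theorem}
\begin{proof}
By theorem \ref{thm:main}, $\Loc_{\fB}(B)$ is Witt equivalent to $\fB_{K_B}$. Conversely, let $\fC$ witness a Witt equivalence between $\fB_K$ and $\fL$. Morita equivalence preserves $\Zone(\fC)$, so we may assume that $\fC$ is connected. By proposition \ref{prop:deequivariantization}, the composite $F:\fB^{rev}\rightarrow(\fB_K)^{rev}\rightarrow\Zone(\fC)$ has centralizer $\fL$. By propositions \ref{prop:converse} and \ref{prop:localcentralizer}, we get $\fL\simeq\Loc_{\fB}(B)$ for a connected \'etale algebra $B$.

Now set $\fL=\Loc_{\fB}(B)$. If $K_B$ is trivial, then $\fB$ is Witt equivalent to $\fL$, and we apply the first claim with their roles exchanged. In general, theorem \ref{thm:main} gives $\cT(\fL)\simeq\cT(\fB)_{K_B}$, whence $$\mathrm{FPdim}\,\cT(\fL)=\mathrm{FPdim}\,\cT(\fB)/\mathrm{FPdim}\,K_B.$$ So passing to local modules never increases $\mathrm{FPdim}\,\cT$, and decreases it strictly when $K_B$ is non-trivial. In that case, $\fB$ cannot be recovered.
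\end{proof}

\begin{Corollary}\label{cor:wittnondegenerate}
Let $\fB$ be a non-degenerate braided fusion 2-category. For a braided fusion 2-category $\fL$, the following are equivalent.
\begin{enumerate}
\item $\fL\simeq\Loc_{\fB}(B)$ for a connected \'etale algebra $B$.
\item $\fL$ is Witt equivalent to $\fB$.
\item $\fL\boxtimes\fB^{rev}$ is the Drinfeld center of a fusion 2-category.
\end{enumerate}
They imply that $\fB\simeq\Loc_{\fL}(B')$ for a connected \'etale algebra $B'$. In particular, $\fB$ contains a Lagrangian algebra if and only if it is a Drinfeld center.
\end{Corollary}
\begin{proof}
As $\cT(\fB)\simeq\Vect$, theorem \ref{thm:witt} shows that 1 and 2 are equivalent, and that they imply the existence of $B'$. Corollary \ref{cor:nondegenerate} shows that 1 implies 3. Assume 3. By proposition \ref{prop:progenerator}, $\fL$ is dualizable in $\Kar$. So the centralizer of $\fB^{rev}$ in $\fL\boxtimes\fB^{rev}$ is $\fL\boxtimes\Ztwo(\fB^{rev})\simeq\fL$, and theorem \ref{thm:doublecentralizer} gives 2. For the last claim, take $\fL=\TVect$.
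\end{proof}

\noindent For non-degenerate braided fusion 1-categories, taking local modules over $B$ divides the dimension by $\mathrm{FPdim}(B)^2$. It thus cannot be reversed, and a Witt equivalence in general requires one algebra on each side \cite{DMNO}.

\subsection{Examples}

\begin{Example}\label{ex:pointed}
Let $A$ be a finite abelian group, $\fB=\TVect_A$ with its trivial symmetric structure, and $B=\Vect_A$ with its tautological grading. Then $\Mod_{\fB}(B)\simeq\TVect$, and $\Phi$ forgets the grading. A trivialization $\sigma$ on an object of $\TVect$ is an action of $A$ by automorphisms of its identity, that is, a grading by the dual group $\widehat A$. So $\Loc_{\fB}(B)\simeq\TVect_{\widehat A}$.

The algebra $B$ lifts to $\Ztwo(\fB)$, but $K_B$ is trivial. Accordingly, the sylleptic centers of $\fB$ and of $\Loc_{\fB}(B)$ are equivalent, and both have components indexed by $A\times\widehat A$. For $A\neq 0$, the algebra $B$ is alter-Lagrangian but not Lagrangian. Theorem \ref{thm:factorization} reads $\TVect_{\widehat A}\boxtimes_{\Ztwo(\fB^{rev})}\TVect_A\simeq\TVect$.
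\end{Example}

\begin{Example}
Let $G$ be a finite group, and $\fB=\Mod(\mathbf{Rep}(G))$. By lemma \ref{lem:monodromy}, $\Ztwo(\fB)\simeq\fB$. A connected \'etale algebra $B$ is a braided fusion 1-category $\mathcal{B}$ with a symmetric functor from $\mathbf{Rep}(G)$ to its symmetric center. The image of this functor is $\mathbf{Rep}(H)$ for a subgroup $H$, and $K_B$ is the algebra of functions on $G/H$. Theorem \ref{thm:main} gives $$\Ztwo\big(\Loc_{\fB}(B)\big)\simeq\Mod(\mathbf{Rep}(H)).$$ Thus $\Loc_{\fB}(B)$ is non-degenerate if and only if $H$ is trivial, and $\fB$ can be recovered from it if and only if $H=G$. The M\"uger center of $B$ is the symmetric center of $\mathcal{B}$. So $B$ is Lagrangian exactly when $\mathcal{B}$ is non-degenerate, even though $\fB$ is degenerate for $G\neq 1$.
\end{Example}

\end{document}
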